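# Local knots have the same stable slice genus in every oriented 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Wu and Yang proved that a $\nu^+$-sharp knot $K$, placed in a ball in a rational homology sphere $Y$, bounds no surface in $Y\times I$ of genus less than $g_4(K)$. We remove the hypothesis on $Y$. We also prove that the stable version of their statement holds for every knot in every oriented 3-manifold. A refinement gives the exact statement whenever $g_4(K)$ exceeds the stable 4-genus by less than $3/2$. This includes every knot whose 4-genus is within one of the bound given by the signature, $\tau$, $s$ or $\Upsilon$.

## 1. Introduction

All manifolds are smooth and oriented. Let $Y$ be a connected 3-manifold, not necessarily closed or compact, and place a knot $K\subset S^3$ in a ball in $Y$. Let $g_Y(K)$ be the least genus of a compact connected surface properly embedded in $Y\times[0,1]$ with boundary $K\times\{1\}$.

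Clearly $g_Y(K)\le g_4(K)$. Klug and Ruppik [KR, §2] asked whether equality always holds, and showed that it can fail for non-orientable $Y$. Dye, Kaestner and Kauffman [DKK] asked the closely related question whether the virtual slice genus of a classical knot equals its 4-genus.

Write $-K$ for the reversed mirror of $K$ and $nK$ for the connected sum of $n$ copies. The knot $K$ is *$\nu^+$-sharp* if $\max\{\nu^+(K),\nu^+(-K)\}=g_4(K)$.

### Previous results

The equality $g_Y(K)=g_4(K)$ was known in the following cases.

- $g_4(K)\le1$. The proof lifts a disc to the universal cover (Boden–Nagel [BN]; Nagel–Orson–Park–Powell [NOPP, Proposition 2.9]).
- $Y=S^1\times S^2$ [DNPR], or more generally $Y$ embeds in $S^4$ [KR].
- $g_4(K)=|\tau(K)|$ (Hedden–Raoux [HR]).
- The Rasmussen bound or the signature bound for $g_4(K)$ is sharp. These bounds hold for the virtual slice genus [DKK, BCG], which is at most $g_Y(K)$.
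- $K$ is $\nu^+$-sharp and $Y$ is a rational homology sphere (Park–Wu–Yang [PWY, Theorem 1.1]).

### New results

Livingston's *stable 4-genus* [Li] is
$$g_{st}(K)=\lim_{n\to\infty}\frac{g_4(nK)}n=\inf_{n\geq 1}\frac{g_4(nK)}n .$$

**Theorem 1.** *Let $Y$ be any connected oriented 3-manifold. Then $g_Y(K)=g_4(K)$ in each of the following cases.*

(a) *$K$ is $\nu^+$-sharp.*

(b) *$g_4(K)<g_{st}(K)+\tfrac32$.*

(c) *$\pi_1Y$ has no element of order two, and either $g_4(K)\le 2$ or $g_4(K)<g_{st}(K)+2$.*

The next theorem has no hypothesis on $K$ or $Y$. It settles the stable form of the Klug–Ruppik question.

**Theorem 2.** *Let $F\subset Y\times[0,1]$ be a connected surface bounded by a local knot $K$, and let $G$ be the image of $\pi_1F\to\pi_1Y$. Then, with $1/\infty=0$,*
$$g(F)\ \ge\ g_{st}(K)+1-\frac1{|G|}.\tag{1}$$
*In particular $g_{st}(K)\le g_Y(K)\le g_4(K)$, and*
$$\lim_{n\to\infty}\frac{g_Y(nK)}n=g_{st}(K),$$
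*uniformly in $Y$.*

If $\phi$ is a real-valued concordance homomorphism with $|\phi|\le g_4$, then $|\phi|\le g_{st}$. So Theorems 1(b) and 2 give the following.

**Corollary 3.** *For every such $\phi$ and every $Y$, we have $|\phi(K)|\le g_Y(K)$. Moreover,*
$$g_4(K)\le|\phi(K)|+1\quad\Longrightarrow\quad g_Y(K)=g_4(K).$$
*This applies to $\sigma/2$, $\tau$, $s/2$, every slice-torus invariant, and $\Upsilon_K(t)/t$ for $0<t\le1$.*

Thus the invariant does not have to be sharp. Taking $\phi=0$ recovers the known case $g_4\le1$.

For example, Feller and McCoy [FM] give infinitely many two-bridge knots with $|\sigma|=2$, $g_4=2$ and topological 4-genus one. These knots are alternating, so $\tau$, $s$ and $\nu^+$ give only the lower bound $1$ (see [HW] for $\nu^+$). The same is true of the signatures. Corollary 3 gives $g_Y=2$ for every $Y$.

Inequality (1) and Theorem 1(b) also apply to the virtual slice genus (Remark 11). Theorem 1(a) follows from a more general bound, which also extends [PWY, Theorem 1.2] for null-homologous knots.

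**Theorem 4.** *Let $K$ be a null-homologous knot in a rational homology sphere $Z$, and let $Y$ be any closed connected 3-manifold. If $K$ bounds a connected surface of genus $g$ in $(Z\#Y)\times[0,1]$, then*
$$\max\{\nu^+(Z,K),\nu^+(-Z,-K)\}\le g .$$

We do not settle the unstable question for all knots. We also do not treat the homologically nontrivial knots considered in [PWY].

**Method.** A surface of positive genus need not lift to any cover of $Y$. We instead take its whole preimage in a long segment of an infinite cyclic cover, and cap off the two ends at bounded cost. Repeating this and using virtual fibering, we reach a 3-manifold that embeds in $S^4$. The use of covers goes back to [BN, NOPP]. Kielak and Linton [KL] use a similar two-stage reduction to fibered manifolds in their work on group rings.

### Results quoted from 3-manifold topology

Facts (T1)–(T3) rest on geometrization; see [AFW]. The manifolds in this list are connected.

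- **(T1)** A closed 3-manifold with finite fundamental group is spherical. If the group has odd order, the manifold is $S^3$ or a lens space. A compact 3-manifold with infinite abelian fundamental group and no boundary spheres is $S^1\times D^2$, $S^1\times S^2$, $T^2\times I$ or $T^3$.
- **(T2)** Fundamental groups of compact 3-manifolds are residually finite (Hempel).
- **(T3)** A closed irreducible 3-manifold with infinite fundamental group has an irreducible finite cover with $b_1>0$. The hyperbolic case is due to Agol [Ag].
- **(T4)** A compact irreducible 3-manifold whose boundary is a nonempty union of tori has a finite cover that fibers over $S^1$. This is due to Agol, Wise, Przytycki–Wise and Liu; see [FK, Theorem 1.3].
- **(T5)** Every handlebody of positive genus contains a knot whose exterior is irreducible and has incompressible boundary (Myers [My]).
- **(T6)** A punctured lens space of odd order embeds smoothly in $S^4$ (Zeeman [Ze]).

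## 2. Surfaces with cone points

Fix a knot $K$. A *$K$-surface* in a 4-manifold is a closed oriented embedded surface $\Sigma$, possibly disconnected, that is smooth away from finitely many marked points. Each marked point has an oriented ball neighbourhood in which $\Sigma$ is the cone on $K$. Let $n(\Sigma)$ be the number of marked points, and let $g(\Sigma)$ be the sum of the genera of the components.

A $K$-surface *over* a 3-manifold $Y$ is one in $\operatorname{int}(Y)\times\mathbb R$. It has a class $[\Sigma]\in H_2(Y;\mathbb Z)$.

A surface $F$ as in Theorem 2 can be coned off in $B^3\times[1,2]$. The result is a connected $K$-surface over $Y$ with one marked point, the same genus and the same group $G$. Orientation conventions may replace $K$ by $-K$ here, which changes neither $g_4$ nor $g_{st}$.

**Lemma 5.** *A connected $K$-surface $\Sigma\subset S^4$ with $n\ge1$ marked points has $g(\Sigma)\ge g_4(nK)$. Hence every $K$-surface in $S^4$ satisfies*
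$$g(\Sigma)\ge n(\Sigma)\,g_{st}(K).\tag{2}$$

*Proof.* Join the $n$ balls by $n-1$ disjoint arcs in $\Sigma$, in the pattern of a tree. Thicken the arcs to 4-dimensional 1-handles that meet $\Sigma$ in bands. The union is a smooth 4-ball. It meets $\Sigma$ in a topological disc, whose boundary is the knot $nK$.

By the disc theorem, the closure of its complement is a standard 4-ball. So $g_4(nK)\le g(\Sigma)$. For (2), use $g_4(nK)\ge n\,g_{st}(K)$ and sum over the components. ∎

A connected $d$-fold cover of a closed surface of genus $h$ has genus $d(h-1)+1\le dh$. So any $d$-fold cover $\Sigma'\to\Sigma$, connected or not, satisfies
$$g(\Sigma')\le d\,g(\Sigma).\tag{3}$$

### Cutting and stacking

Let $Y$ be a compact 3-manifold and $S\subset Y$ a compact, properly embedded, oriented surface. Both may be disconnected. Cutting along $S$ gives a manifold $M$ with two copies $S_\pm$ of $S$ in its boundary. Write $i_\pm\colon S\to M$ for the inclusions.

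The *stack* $Y_N(S)$ consists of $N$ copies of $M$, with $S_+$ in the $j$th copy glued to $S_-$ in the $(j+1)$st. A component of $Y$ that misses $S$ contributes $N$ disjoint copies of itself.

**Lemma 6.** *Let $\Sigma$ be a $K$-surface over $Y$ whose class is the image of some $a\in H_2(S)$. Then there are a constant $c$ and, for every $N\ge 1$, a $K$-surface $\Sigma_N$ over $Y_N(S)$ with*
$$n(\Sigma_N)=N\,n(\Sigma),\qquad g(\Sigma_N)\le N\,g(\Sigma)+c,$$
*such that $[\Sigma_N]$ is the sum of the $N$ copies of $(i_-)_*a$. In particular, if $a=0$ then $\Sigma_N$ is null-homologous.*

*Proof.* After a small isotopy, $S\times\mathbb R$ misses the marked points and is transverse to $\Sigma$. The intersection is an oriented link $L\subset\operatorname{int}(S)\times\mathbb R$. Cutting $\Sigma$ along $L$ gives a surface $P\subset M\times\mathbb R$ with $\partial P=L_+-L_-$.

Consider the Mayer–Vietoris sequence
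$$H_2(S)\xrightarrow{(i_+)_*-(i_-)_*}H_2(M)\longrightarrow H_2(Y)\longrightarrow H_1(S).$$
The last map sends $[\Sigma]$ to $\pm[L]$. Since $[\Sigma]$ is the image of $(i_-)_*a$, we get $[L]=0$. Thus $L$ bounds a compact embedded oriented surface $Q\subset\operatorname{int}(S)\times\mathbb R$.

The cycle $P+Q_--Q_+$ maps to $[\Sigma]$. By exactness, its class in $H_2(M)$ is
$$(i_-)_*a+\big((i_+)_*-(i_-)_*\big)x$$
for some $x\in H_2(S)$. Represent $x$ by parallel copies of closed components of $S$, placed at distinct heights above $Q$, and add these copies to $Q$. Now
$$[P+Q_--Q_+]=(i_-)_*a.\tag{4}$$
The surface $Q$ does not depend on $N$.

Let $P_N\subset Y_N(S)\times\mathbb R$ be the union of the $N$ copies of $P$. Attach $Q_-$ at its first end and $-Q_+$ at its last end. Round the corners and push the result into the interior. This gives a $K$-surface $\Sigma_N$ with $N\,n(\Sigma)$ marked points. As a cycle it is the sum of the $N$ copies of the cycle in (4), because the intermediate copies of $Q$ cancel. This gives the claim about $[\Sigma_N]$.

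The surface $P_N$ is obtained by cutting an $N$-fold cover of $\Sigma$ along circles. By (3), its total genus is at most $Ng(\Sigma)$. Gluing one pair of boundary circles raises the total genus by at most one. So we may take $c=2g(Q)+2|L|$, where $|L|$ is the number of components of $L$. ∎

## 3. The stable inequality

**Theorem 7.** *Inequality (2) holds for every $K$-surface over every oriented 3-manifold.*

We first treat null-homologous surfaces. Let $A$ be a compact 3-manifold, possibly disconnected. A *sum over $A$* is obtained by removing finitely many disjoint pairs of open balls from $\operatorname{int}A$ and identifying each pair of boundary spheres by an orientation-reversing map. Each component of a sum is a connected sum of components of $A$ and copies of $S^1\times S^2$.

Call $A$ *good* if (2) holds for every null-homologous $K$-surface over every sum over $A$.

**Lemma 8.** *The manifold $A$ is good in each of the following cases.*

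(i) *$A$ embeds, preserving orientation, in a good manifold.*

(ii) *$A$ has a good cover of constant finite degree.*

(iii) *There is a properly embedded oriented surface $S\subset A$ such that every stack $A_N(S)$ is good.*

*Proof.* Let $Y$ be a sum over $A$, and let $\Sigma$ be a null-homologous $K$-surface over $Y$.

(i) If $A\subset A'$, then $Y$ embeds in a sum over $A'$. The surface $\Sigma$ is still null-homologous there.

(ii) Let $A'\to A$ have degree $d$. For each pair of balls, match the $d$ lifts of one with the $d$ lifts of the other, and lift the gluing map. This gives a $d$-fold cover $Y'\to Y$ with $Y'$ a sum over $A'$. The preimage $\Sigma'$ of $\Sigma$ represents the transfer of $[\Sigma]$, so it is null-homologous. By (3),
$$d\,n(\Sigma)\,g_{st}(K)\le g(\Sigma')\le d\,g(\Sigma).$$

(iii) Isotope $S$ off the balls. Then $Y_N(S)$ is a sum over $A_N(S)$. Lemma 6 with $a=0$ gives
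$$N\,n(\Sigma)\,g_{st}(K)\le N\,g(\Sigma)+c.$$
Divide by $N$ and let $N\to\infty$. ∎

In applying (ii), we may choose a finite cover of each component separately. Taking several disjoint copies of each cover makes the degrees equal.

*Proof of Theorem 7.*

**Step 1. If every component of $A$ embeds in $S^3$, then $A$ is good.**

By (i), we may assume that $A$ is a disjoint union of 3-spheres. A sum $Y$ over $A$ is then a disjoint union of manifolds $\#^r(S^1\times S^2)$ with $r\ge0$. So $Y\times\mathbb R$ embeds in $S^4$ preserving orientation, and Lemma 5 applies.

**Step 2. If every component of $A$ is $S^3$ or is virtually fibered, then $A$ is good.**

By (ii), we may assume that the components other than $S^3$ fiber over the circle. Let $S$ consist of one fiber in each of them. Every component of $A_N(S)$ is $S^3$ or a thickened orientable surface, so it embeds in $S^3$. Apply Step 1 and (iii).

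**Step 3. Suppose every component of $A$ is $S^3$, or is $S^2\times I$, or is irreducible with nonempty boundary consisting of incompressible surfaces of positive genus. Then $A$ is good.**

Let $M$ be a component of the third kind. Glue a handlebody to each component of $\partial M$, and remove from it an open neighbourhood of a knot as in (T5). The result is a union of irreducible manifolds along incompressible surfaces, so it is irreducible. Its boundary is a nonempty union of tori, so it is virtually fibered by (T4).

Also $S^2\times I$ embeds in the fibered manifold $S^2\times S^1$. Apply Step 2 and (i).

**Step 4. If every component of $A$ is closed and prime, then $A$ is good.**

By (T1), (T3) and (ii), we may assume that each component is $S^3$, or is $S^1\times S^2$, or is irreducible with $b_1>0$.

In each $S^1\times S^2$, choose a sphere $\{\mathrm{pt}\}\times S^2$. In each irreducible component with $b_1>0$, choose a connected, oriented, nonseparating incompressible surface [He, Lemma 6.6]. Let $S$ be the union of these surfaces. Every stack $A_N(S)$ satisfies the hypothesis of Step 3. Apply (iii).

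By the prime decomposition theorem, every closed 3-manifold is a sum over such an $A$. So (2) holds for all null-homologous $K$-surfaces over closed 3-manifolds.

**Step 5. The general case.**

Let $\Sigma$ be any $K$-surface over any $Y$. Its projection to $Y$ lies in the interior of a compact 3-dimensional submanifold. Replacing $Y$ by the double of that submanifold, we may assume that $Y$ is closed.

Choose a closed embedded oriented surface $S\subset Y$ with $[S]=[\Sigma]$. Apply Lemma 6 with $a$ the fundamental class of $S$. In the cut manifold, $S_+$ is homologous to $S_-$. Hence $[\Sigma_N]$ is $N$ times the class of the first copy of $S_-$, which lies in $\partial Y_N(S)$.

Fill every boundary component of $Y_N(S)$ with a handlebody. Over the resulting closed manifold, $\Sigma_N$ is null-homologous. By Step 4,
$$N\,n(\Sigma)\,g_{st}(K)\le N\,g(\Sigma)+c.$$
Divide by $N$ and let $N\to\infty$. ∎

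Inequality (3) discards some genus whenever a component is covered nontrivially. Keeping track of it gives the extra term in (1).

**Proposition 9.** *Let $\Sigma$ be a connected $K$-surface over $Y$ with one marked point and genus $g$. Let $G$ be the image of $\pi_1\Sigma\to\pi_1Y$. Then $g_{st}(K)\le g-1+1/|G|$.*

*Proof.* Replace $Y$ by a compact connected submanifold whose interior contains the projection of $\Sigma$. The new image group surjects onto the old one, so it suffices to treat this case.

Let $\pi_1Y\to H$ be a finite quotient in which the image of $G$ has order $d$. Over the corresponding regular cover of $Y$, each component of the preimage of $\Sigma$ is a connected $d$-fold cover of $\Sigma$. It has $d$ marked points and genus $d(g-1)+1$. By Theorem 7,
$$d\,g_{st}(K)\le d(g-1)+1.$$
By (T2), we can take $d=|G|$ if $G$ is finite, and $d$ arbitrarily large otherwise. ∎

*Proof of Theorem 2.* Cone off $F$ and apply Proposition 9 to obtain (1). Applying the bound $g_{st}\le g_Y$ to $nK$ gives
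$$g_{st}(K)=\frac{g_{st}(nK)}n\le\frac{g_Y(nK)}n\le\frac{g_4(nK)}n .$$
The right side is independent of $Y$ and tends to $g_{st}(K)$. ∎

Inequality (1) is sharp for trivial $G$ and for infinite $G$. Take a minimal genus Seifert surface of a torus knot, pushed into $Y\times I$. For infinite $G$, add one tube along a loop of infinite order in $\pi_1Y$.

## 4. Exact equality

**Proposition 10.** *In the setting of Proposition 9, suppose that $G$ is finite of odd order, or abelian with no element of order two. Then $g\ge g_4(K)$.*

*Proof.* Let $W$ be the cover of $\operatorname{int}Y$ with fundamental group $G$, and lift $\Sigma$ to $W\times\mathbb R$. Its projection to $W$ is compact and has measure zero. So it lies in the interior of a compact 3-dimensional submanifold $C\subsetneq W$.

By Lemma 5, it suffices to embed $C\times[-1,1]$ in $S^4$ preserving orientation. We begin with a standard compression argument, carried out piecewise linearly.

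Say that a compact 3-dimensional submanifold $C'\subsetneq W$ *carries* $C$ if there is a finite graph $\Gamma\subset W$ such that $C$ can be ambiently isotoped into every neighbourhood of $C'\cup\Gamma$. Certainly $C$ carries itself.

Suppose that $C'$ carries $C$. Let $\Delta$ be a compressing disc for $\partial C'$ whose interior misses $\partial C'$, and let $C''$ be the result of compressing along $\Delta$. We claim that $C''$ carries $C$.

- If $\Delta$ lies outside $C'$, then $C''\supset C'$ and the claim is clear.
- If $\Delta$ lies inside $C'$, then $C'=C''\cup h$ for a 1-handle $h$. Replace $\Gamma$ by the closure of $\Gamma\setminus C'$, which meets $C'$ in finitely many points. Choose $\Delta$ and $h$ to miss these points, and let $\alpha$ be the core of $h$. Squeezing $h$ towards $\alpha$ moves $C'\cup\Gamma$ into any given neighbourhood of $C''\cup\Gamma\cup\alpha$. The claim follows.

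Each compression lowers the sum of the squares of the genera of the boundary components. So we eventually reach a $C'$ that carries $C$ and admits no compression.

By the loop theorem, each component of $\partial C'$ is $\pi_1$-injective on both sides. By van Kampen's theorem, each component $D$ of $C'$ is then $\pi_1$-injective in $W$. Also $\partial D\ne\emptyset$, since $W$ is connected and $D\ne W$.

Thus $\pi_1D$ is finite of odd order or infinite abelian. In the finite case, $\partial D$ consists of spheres. By (T1), $D$ is contained in a punctured lens space of odd order, or in one of
$$S^3,\quad S^1\times D^2,\quad S^1\times S^2,\quad T^2\times I,\quad T^3 .$$
All of these embed in $S^4$, the first by (T6). Placing the components in disjoint balls, we obtain an orientation-preserving embedding of $C'\times[-1,1]$ in $S^4$.

A regular neighbourhood $E$ of $C'\cup\Gamma$ is obtained from $C'$ by adding 0-handles and 1-handles. The same holds after taking products with $[-1,1]$. At every stage the 4-manifold has $H^3=0$, so its complement in $S^4$ is connected by Alexander duality. We can therefore embed each new orientable 1-handle along an arc in the complement.

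Hence $E\times[-1,1]$ embeds in $S^4$. Since $C$ embeds in $E$, the proof is complete. ∎

*Proof of Theorem 1(b) and (c).* Suppose that $g=g_Y(K)\le g_4(K)-1$. Cone off a minimizing surface, and let $G$ be its image group. By Proposition 10, $G$ is infinite or has even order. In particular $|G|\ge2$, so Proposition 9 gives
$$g_{st}(K)\le g-\tfrac12\le g_4(K)-\tfrac32 .$$
This proves (b).

Now suppose that $\pi_1Y$ has no element of order two. Then $G$ is infinite, so
$$g_{st}(K)\le g-1\le g_4(K)-2 .$$
Moreover, $G$ is nonabelian by Proposition 10. Since $G$ is a quotient of the fundamental group of a closed surface of genus $g$, we have $g\ge2$. Hence $g_4(K)\ge3$. This proves (c). ∎

**Remark 11.** The virtual slice genus $g_v(K)$ of a classical knot $K\subset S^2\times I$ is the least genus of a surface that it bounds in some $W\times I$, where $W$ is a compact oriented 3-manifold with $\partial W=S^2$ (see [BCG]).

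Attach $B^3\times I$ and cone off $K$ there. This gives a $K$-surface with one marked point over $W\cup B^3$, so Propositions 9 and 10 apply. Consequently $g_v(K)\ge g_{st}(K)$, and $g_v(nK)/n\to g_{st}(K)$. Also $g_v(K)=g_4(K)$ whenever $g_4(K)<g_{st}(K)+\frac32$.

## 5. The $\nu^+$ bound

This section is independent of Sections 2–4. It adapts Zemke's proof of the genus bound in $S^3\times I$ [Z2, §10].

Let $\mathbb F=\mathbb Z/2$, $R=\mathbb F[u,v]$ and $U=uv$. Let $J$ be a null-homologous doubly pointed knot in a closed 3-manifold $X$, and let $\mathfrak u$ be a torsion $\mathrm{Spin}^c$ structure. The knot Floer complex $\mathcal C(X,J,\mathfrak u)$ is free and finitely generated over $R$. It has an Alexander grading in which $u$ and $v$ have degrees $-1$ and $1$.

The part of degree $k$ is a complex $A_k(X,J,\mathfrak u)$ over $\mathbb F[U]$. Setting $v=1$ and $u=U$ defines a chain map
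$$\iota_k\colon A_k(X,J,\mathfrak u)\to CF^-(X,\mathfrak u).$$
This is the usual inclusion $C\{i\le0,\ j\le k\}\to C\{i\le0\}$.

If $X$ is a rational homology sphere, then $\iota_k$ induces multiplication by $U^{V_k(\mathfrak u)}$ on homology modulo torsion. By definition,
$$\nu^+(X,J)=\max_{\mathfrak u}\ \min\{k: V_k(\mathfrak u)=0\}.$$

We use the following results.

- **(F1)** For the unknot $O$, we have $\mathcal C(X,O,\mathfrak u)\simeq CF^-(X,\mathfrak u)\otimes_{\mathbb F[U]}R$, with generators in Alexander degree zero. Connected sum corresponds to tensor product over $R$ [OS1, Theorem 7.1].
- **(F2)** Consider a knot cobordism in a $\mathrm{Spin}^c$ 4-manifold, divided into subsurfaces $F_w$ and $F_z$ containing the respective basepoints. It induces an $R$-linear chain map. If $F_w$ is a strip joining the two $w$-basepoints, then setting $v=1$ gives the Heegaard Floer map of the 4-manifold with that path [Z1, Theorem C].
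- **(F3)** The map in (F2) changes the Alexander grading by
$$\tfrac12\big(\langle c_1,[\widehat F]\rangle-[\widehat F]^2\big)+\tfrac12\big(\chi(F_w)-\chi(F_z)\big),$$
where $\widehat F$ is the cobordism capped off by Seifert surfaces [Z2, Theorem 1.4].
- **(F4)** For torsion $\mathfrak s$, the fully twisted group $\underline{HF}^\infty(Y,\mathfrak s)$ is $\mathbb Z[U,U^{-1}]$, with trivial action of $H^1(Y)$ [OS2, Theorem 10.12].

**Lemma 12.** *For closed $Y$ and torsion $\mathfrak s$, the complex $CF^-(Y,\mathfrak s)$ has a direct summand $\mathbb F[U]$ with zero differential.*

*Proof.* The fully twisted complex $\underline{CF}^\infty(Y,\mathfrak s)$ is finitely generated and free over $\mathbb Z[H^1(Y)]$ in each degree. Let $\mathfrak m$ be the kernel of the augmentation $\mathbb Z[H^1(Y)]\to\mathbb F$. By (F4), the localization of this complex at $\mathfrak m$ is not acyclic. By Nakayama's lemma, its reduction modulo $\mathfrak m$ is not acyclic either. That is, $HF^\infty(Y,\mathfrak s;\mathbb F)\ne0$.

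So $HF^-(Y,\mathfrak s)$ has positive rank over $\mathbb F[U]$. By Smith normal form, a finitely generated free complex over this principal ideal domain splits into one-generator complexes and two-generator complexes with torsion homology. At least one summand of the first kind must occur. ∎

*Proof of Theorem 4.* Fix $\mathfrak t\in\mathrm{Spin}^c(Z)$ and a torsion $\mathfrak s\in\mathrm{Spin}^c(Y)$. Put $X=Z\#Y$ and $\mathfrak u=\mathfrak t\#\mathfrak s$.

Push a small disc of the given surface along an arc to $X\times\{0\}$, and delete it. This gives a connected cobordism of genus $g$ in $X\times I$ from $O$ to $K$. Let $F_w$ be a thin strip joining the $w$-basepoints, and let $F_z$ be the rest. Then $\chi(F_w)=1$ and $\chi(F_z)=1-2g$.

By (F2), the product $\mathrm{Spin}^c$ structure gives a map
$$\Phi\colon\mathcal C(X,O,\mathfrak u)\to\mathcal C(X,K,\mathfrak u).$$
The class $c_1(\mathfrak u)$ is torsion, and the intersection form of $X\times I$ vanishes. So (F3) shows that $\Phi$ has Alexander degree $g$, whatever the homology class of the surface. On $A_0(X,O,\mathfrak u)$ we therefore have
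$$\iota_g\circ\Phi=(\Phi|_{v=1})\circ\iota_0 .$$

The map $\iota_0$ for the unknot is an equivalence by (F1). The map $\Phi|_{v=1}$ is also an equivalence, because $X\times I$ together with a path between its ends is a product cobordism. Hence $\iota_g$ for $(X,K,\mathfrak u)$ is surjective on homology.

By (F1),
$$\mathcal C(X,K,\mathfrak u)\simeq\mathcal C(Z,K,\mathfrak t)\otimes_{\mathbb F[U]}CF^-(Y,\mathfrak s).$$
By Lemma 12, the right side has $\mathcal C(Z,K,\mathfrak t)$ as a direct summand, compatibly with the $R$-action and the Alexander grading. So $\iota_g$ for $(Z,K,\mathfrak t)$ is a direct summand of a map that is surjective on homology. It is therefore surjective on homology too.

Thus $V_g(\mathfrak t)=0$ for every $\mathfrak t$, which gives $\nu^+(Z,K)\le g$. Reversing the orientations of $X$ and of the surface gives $\nu^+(-Z,-K)\le g$. ∎

*Proof of Theorem 1(a).* A minimizing surface lies in $C\times I$ for some compact connected $C\subset Y$ that contains the ball around $K$. Apply Theorem 4 with $Z=S^3$ and with the double of $C$ in place of $Y$. This gives
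$$\max\{\nu^+(K),\nu^+(-K)\}\le g_Y(K)\le g_4(K).$$
For a $\nu^+$-sharp knot, the two ends agree. ∎
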